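\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}

\title[Three-cycles and maximal stabilizers]
{Three-cycles and maximal stabilizers \\ in topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matui's maximality criterion for stabilizers
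of closed nowhere dense sets.
The criterion applies to every group lying between the topological
full group of a minimal almost finite or purely infinite groupoid
and its commutator subgroup.
Our proof moves a translate of the closed set back into place,
one piece at a time, with two three-cycles for each piece.
It works directly from the definitions, and uses neither Property E,
nor cancellation, nor any information about the abelianization.
\end{abstract}

\maketitle

\section{Introduction}

Whether the stabilizer of a closed set is a maximal subgroup of a
topological full group can often be read off from its action on that set.
In this paper, we give an elementary proof of a recent theorem of Matui
to this effect.

Let $\cG$ be an effective ample groupoid whose unit space $X$ is a
Cantor set.
Its topological full group is denoted by $\sF(\cG)$,
and the commutator subgroup of that group by $\sD(\cG)$.
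Given a subgroup $\Gamma\subset\sF(\cG)$ and a closed set $Y\subset X$, put
\[
\St(\Gamma,Y):=\{\alpha\in\Gamma\mid\alpha(Y)=Y\}.
\]

Grigorchuk and Vorobets \cite[Theorem 1.3]{GV} showed that,
for $\cG$ minimal and $Y$ infinite and nowhere dense,
$\St(\sF(\cG),Y)$ is maximal exactly when it acts minimally on $Y$.
They assume Property E, which says that the elements supported in a union
of two overlapping clopen sets are generated by those supported in
one set or the other.
Matui \cite{Ma26b} extended the criterion to the subgroups containing
$\sD(\cG)$.
He also expressed it through the $Y$-preserving subgroupoid $\cS_Y$
and the regular reduction $\cG|Y$ (Definition~\ref{def:SY}).
His result is as follows.

\begin{maintheorem}[{\cite[Theorem 1]{Ma26b}}]\label{main}
Suppose that $\cG$ is a minimal effective ample groupoid,
almost finite or purely infinite, whose unit space $X$ is a Cantor set.
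For any group $\sD(\cG)\subset\Gamma\subset\sF(\cG)$ and any
nonempty closed nowhere dense set $Y\subset X$,
the following are equivalent.
\begin{enumerate}
\item The subgroup $\St(\Gamma,Y)$ is maximal in $\Gamma$.
\item The action of $\St(\Gamma,Y)$ on $Y$ is minimal.
\item The groupoid $\cG|Y$ is minimal.
\item The subgroupoid $\cS_Y$ is prime in $\cG$.
\end{enumerate}
\end{maintheorem}

The substantial implication is (2)$\Rightarrow$(1).
In \cite{Ma26b} it is deduced from Property E for $\Gamma$,
which has two inputs.
One is Property E for $\sF(\cG)$, obtained from cancellation theorems
for $H_0(\cG)$ through \cite[Proposition 8.6]{GV}.
The other is that each class in $\sF(\cG)/\sD(\cG)$ has a representative
supported in a given nonempty clopen set \cite[Lemma 2.9]{Ma26a}.
The proof of that lemma uses surjectivity of the index map,
Kakutani invariance of homology and of almost finiteness,
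and Li's exact sequence \cite[Corollary E]{Li},
which comes from algebraic $K$-theory.

None of these results is needed here.
The point is that, to show that a group $K\supsetneq\St(\Gamma,Y)$
contains a given $\gamma\in\Gamma$, it is enough to find an element of $K$
agreeing with $\gamma$ \emph{on $Y$}.
What is left over lies in the stabilizer,
whatever its class in the abelianization.
Minimality on $Y$ gives a nonempty clopen set $W$ such that $K$ contains
every three-cycle with two of its three parts in $W$.
Using $W$ as temporary storage, we carry $\gamma(Y)$ back to $Y$
piece by piece.
Almost finiteness or pure infiniteness serves only to ensure that there is
room in $W$ (Lemma~\ref{room}), and we prove this from the definitions.

Several ingredients are borrowed, although all of them are proved below.
Our cycles come from Nekrashevych's multisections.
Cutting them into small pieces and conjugating the pieces
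is the method of his simplicity theorem \cite[Sections 3 and 4]{Ne},
and multisections are applied to other maximality problems in \cite{Ma26a}.
Lemma~\ref{room} is a weak form of the comparison results in
\cite[Section 6]{Ma12} and \cite[Section 4.2]{Ma15},
and its proof is the standard one.
The double transposition in Lemma~\ref{arrow} and the argument for
(4)$\Rightarrow$(3) are taken from
\cite[Propositions 3.8 and 3.20]{Ma26b}.
The proof of \cite[Theorem 3.12]{Ma26b} also begins, as ours does,
by conjugating elements supported away from $Y$.
Our contribution is the induction in Theorem~\ref{maximal},
which takes the place of Property E.
The rigidity and realization theorems of \cite{Ma26b} are independent of
Theorem~\ref{main} and are not discussed.

Section~\ref{sec:prelim} fixes terminology and proves Lemma~\ref{room}.
Section~\ref{sec:stab} proves Theorem~\ref{main}:
Proposition~\ref{easy} gives
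(1)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(2),
and Theorem~\ref{maximal} gives (2)$\Rightarrow$(1).

\section{Preliminaries}\label{sec:prelim}

\subsection{Ample groupoids and their full groups}

Throughout, $\cG$ is a second countable Hausdorff \'etale groupoid
with source map $s$, range map $r$ and Cantor unit space $X$.
Thus $\cG$ is ample: its topology has a basis of compact open bisections,
a bisection being a set on which $s$ and $r$ are injective.
We always assume that $\cG$ is minimal (all orbits are dense)
and effective (the interior of $\{g\mid r(g)=s(g)\}$ is $X$).

A compact open bisection $U$ induces the homeomorphism
$\theta_U:=r\circ(s|U)^{-1}$ from $s(U)$ to $r(U)$.
By effectiveness, $\theta_U$ determines $U$.
A subgroupoid is wide if it contains $X$.
For a wide open subgroupoid $\cH\subset\cG$, the group $\sF(\cH)$ consists
of the maps $\theta_U$ with $U\subset\cH$ and $s(U)=r(U)=X$.

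By a \emph{copy} of a clopen set $P\subset X$ we mean a map $\theta_U$
with $s(U)=P$.
It is a copy \emph{in} $Q$ if its image is contained in $Q$,
and copies are \emph{disjoint} if their images are pairwise disjoint.
Copies can be composed, inverted and restricted to clopen sets.
Finitely many with disjoint domains and disjoint images can be glued.

\begin{lemma}\label{small}
For every nonempty open set $Q\subset X$ and every $d\geq1$,
there is a finite clopen partition of $X$ each of whose members
has $d$ disjoint copies in $Q$.
\end{lemma}

\begin{proof}
The orbit of any $x\in X$ meets $Q$ in an infinite set,
since it is dense and $X$ has no isolated points.
Take arrows from $x$ to $d$ distinct points of $Q$.
Bisections around them give $d$ disjoint copies in $Q$
of a small clopen neighborhood of $x$.
Cover $X$ by finitely many such neighborhoods and refine the cover
to a partition.
\end{proof}

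Disjoint copies $f_1,\dots,f_d$ of $P$ define a homomorphism from the
symmetric group $S_d$ to $\sF(\cG)$:
a permutation $\pi$ sends $f_i(p)$ to $f_{\pi(i)}(p)$ for $p\in P$
and fixes all other points.
Even permutations are sent into $\sD(\cG)$, because they lie in $[S_d,S_d]$.
We use cycle notation and compose from right to left.
For example, $(a\ b\ c)\in\sD(\cG)$ acts by
$a(p)\mapsto b(p)\mapsto c(p)\mapsto a(p)$.

\subsection{Copies in almost finite and purely infinite groupoids}

A wide compact open subgroupoid $\cK\subset\cG$ is elementary
if its isotropy is trivial.
In that case $r$ maps the finite set $\cK x:=\{k\in\cK\mid s(k)=x\}$
bijectively onto the $\cK$-orbit of $x$.

\begin{definition}[{\cite[Definition 6.2]{Ma12},
\cite[Definition 4.9]{Ma15}}]\label{def:classes}
The groupoid $\cG$ is almost finite if, given a compact set $C\subset\cG$
and $\ep>0$, some elementary subgroupoid $\cK$ satisfies
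$\#(C\cK x\setminus\cK x)<\ep\,\#(\cK x)$ for all $x\in X$.
It is purely infinite if every clopen subset of $X$
has two disjoint copies in itself.
\end{definition}

\begin{lemma}\label{matching}
Let $\cK$ be an elementary subgroupoid and let $P,Q\subset X$ be clopen.
If $\#(O\cap Q)\geq2\,\#(O\cap P)$ for every $\cK$-orbit $O$,
then $P$ has two disjoint copies in $Q$.
\end{lemma}

\begin{proof}
Write $\cK$ as a union of compact open bisections $U_1,\dots,U_l$.
We build a map $f$ greedily, starting from the empty map.
For $t=1,\dots,l$ in turn, put $f(p):=\theta_{U_t}(p)$
on the clopen set of those $p\in P\cap s(U_t)$ for which
$f(p)$ is not yet defined and $\theta_{U_t}(p)$ is an unused point of $Q$.
If some $p\in P$ were left out at the end, its orbit would contain
an unused point $q\in Q$, by counting.
The arrow of $\cK$ from $p$ to $q$ lies in some $U_t$,
so $f(p)$ would have been defined at step $t$.
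Hence $f$ is a copy of $P$ in $Q$.
Each orbit $O$ still has at least $\#(O\cap P)$ points in
$Q\setminus f(P)$, so the same procedure gives a second copy there.
\end{proof}

\begin{lemma}\label{room}
Suppose that $\cG$ is almost finite or purely infinite.
Let $P,W\subset X$ be clopen sets such that $P$ has four disjoint copies
in $W$, and let $\alpha\in\sF(\cG)$.
If $Q:=W\setminus\alpha(P)$ is nonempty,
then $P$ has two disjoint copies in $Q$.
\end{lemma}

\begin{proof}
Let $\cG$ be purely infinite.
By Lemma~\ref{small}, $P$ splits into finitely many clopen pieces,
say $n$, each with a copy in $Q$.
Iterating the definition gives $2n$ disjoint copies of $Q$ in $Q$.
Assigning two of them to each piece and gluing proves the claim.

Let $\cG$ be almost finite. We may assume that $P\neq\emptyset$.
By Lemma~\ref{small}, there is a clopen partition
$X=A_1\sqcup\dots\sqcup A_n$ such that each $A_i$ has a copy in $P$.
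Consider the bisections defining these $n$ copies,
the four copies of $P$ in $W$, and $\alpha|P$.
Let $C$ be the union of these bisections and their inverses,
and choose $\cK$ as in Definition~\ref{def:classes} for $\ep:=1/(6n)$.

Let $\mu$ be the uniform probability measure on a $\cK$-orbit $r(\cK x)$.
Left multiplication by a bisection $U\subset C$ maps
$\{k\in\cK x\mid r(k)\in s(U)\}$ injectively into
$\{g\in C\cK x\mid r(g)\in r(U)\}$.
Hence $\mu(s(U))\leq\mu(r(U))+\ep$, and the same holds for $U^{-1}$.
The copies of the $A_i$ therefore give $1\leq n(\mu(P)+\ep)$,
that is, $\mu(P)\geq5\ep$.
The other five bisections give
\[
\mu(Q)\geq\mu(W)-\mu(\alpha(P))
\geq4(\mu(P)-\ep)-(\mu(P)+\ep)\geq2\mu(P).
\]
Now apply Lemma~\ref{matching}.
\end{proof}

\section{Stabilizers of closed nowhere dense sets}\label{sec:stab}

In this section we fix a group $\sD(\cG)\subset\Gamma\subset\sF(\cG)$
and a nonempty closed nowhere dense set $Y\subset X$,
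and write $H:=\St(\Gamma,Y)$.
By minimality, every point of $Y$ is the source of an arrow
with range outside $Y$.

\subsection{Reductions and prime subgroupoids}

We begin with the implications that hold for every minimal $\cG$.

\begin{definition}[{\cite[Section 3]{Ma26b}}]\label{def:SY}
For a closed set $Z\subset X$, let $\cS_Z$ be the union of the
compact open bisections $U$ such that
\[
s(g)\in Z\iff r(g)\in Z\qquad\text{for all }g\in U.
\]
The regular reduction $\cG|Z$ consists of the arrows of $\cS_Z$
with both endpoints in $Z$.
A wide open subgroupoid is prime if it is maximal among the
proper wide open subgroupoids of $\cG$.
\end{definition}

The bisections in the definition include $X$ and are closed under
products and inverses.
Thus $\cS_Z$ is the largest wide open subgroupoid leaving $Z$ invariant.
It contains every arrow with both endpoints outside $Z$,
because $Z$ is closed.
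Note also that $H=\Gamma\cap\sF(\cS_Y)$,
and that the $\cG|Y$-orbits are the $\cS_Y$-orbits contained in $Y$.

\begin{lemma}\label{arrow}
Let $\cH$ be an open subgroupoid with $\cS_Y\subset\cH\subset\cG$.
Every $g\in\cH$ with $s(g)\neq r(g)$ belongs to the bisection
of an element of $\sD(\cG)\cap\sF(\cH)$.
\end{lemma}

\begin{proof}
Choose a compact open bisection $U$ with $g\in U\subset\cH$ such that
$s(U)$ and $r(U)$ are disjoint and do not cover $X$.
The open set $Q:=X\setminus(Y\cup s(U)\cup r(U))$ is nonempty.
By Lemma~\ref{small}, after shrinking $U$ around $g$,
the set $P:=s(U)$ has two disjoint copies $b,c$ in $Q$.
The even permutation $(\id_P\ \theta_U)(b\ c)$ lies in $\sD(\cG)$.
Its bisection consists of $U$, $U^{-1}$, units, and arrows with both
endpoints outside $Y$, so it is contained in $\cH$.
\end{proof}

\begin{proposition}\label{easy}
The conditions of Theorem~\ref{main} satisfy
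\textup{(1)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(2)}.
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(4)\:
We have $\cS_Y\neq\cG$ by minimality.
Let $\cH\supsetneq\cS_Y$ be an open subgroupoid.
Then $Y$ is not $\cH$-invariant, so $\cH$ contains an arrow from $Y$
to $X\setminus Y$.
By Lemma~\ref{arrow}, the group $\Gamma\cap\sF(\cH)$ is strictly larger
than $H$, and hence equals $\Gamma$.
In particular, $\sD(\cG)\subset\sF(\cH)$.
Lemma~\ref{arrow}, applied to $\cG$, now shows that $\cH$ contains
every arrow with distinct endpoints.
Any other arrow $g$ is a product $(gh^{-1})h$ of two such arrows,
where $s(h)=s(g)\neq r(h)$.
Thus $\cH=\cG$.

(4)$\Rightarrow$(3)\:
Let $Z\subset Y$ be the closure of a $\cG|Y$-orbit.
Since $\cS_Y$ is a union of open bisections, $Z$ is $\cS_Y$-invariant.
Hence $\cS_Y\subset\cS_Z\neq\cG$, and primeness gives $\cS_Y=\cS_Z$.
If there were a point in $Y\setminus Z$, an arrow from it to $X\setminus Y$
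would lie in $\cS_Z\setminus\cS_Y$.
Therefore $Z=Y$.

(3)$\Rightarrow$(2)\:
By Lemma~\ref{arrow} with $\cH=\cS_Y$,
the group $H$ is transitive on each $\cG|Y$-orbit.
\end{proof}

\subsection{The maximality criterion}

The next theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{maximal}
Suppose that $\cG$ is almost finite or purely infinite.
If $H$ acts minimally on $Y$, then $H$ is a maximal subgroup of $\Gamma$.
\end{theorem}

\begin{proof}
Lemma~\ref{arrow}, applied to an arrow of $\cG$ from $Y$ to $X\setminus Y$,
shows that $H\neq\Gamma$.
Let $K$ be a group with $H\subsetneq K\subset\Gamma$.

We first find three-cycles in $K$.
The set $\bigcap_{\kappa\in K}\kappa(Y)$ is closed and $H$-invariant.
It is a proper subset of $Y$, because $K$ does not preserve $Y$,
and so it is empty.
By compactness, there are $\kappa_1,\dots,\kappa_n\in K$ such that
the sets $Y_j:=\kappa_j(Y)$ have empty intersection.
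As they are nowhere dense, we may choose a nonempty clopen set $W$
disjoint from $Y\cup Y_1\cup\dots\cup Y_n$.
For disjoint copies $a,b,c$ of any clopen set $P$, we claim that
\begin{equation}\label{eq:cycles}
b(P)\cup c(P)\subset W\implies(a\ b\ c)\in K.
\end{equation}
Indeed, the open sets $a^{-1}(X\setminus Y_j)$ cover $P$,
so there is a clopen partition $P=P_1\sqcup\dots\sqcup P_n$,
with empty pieces allowed, such that $a(P_j)\cap Y_j=\emptyset$.
The three-cycle defined by the restrictions of $a,b,c$ to $P_j$
lies in $\sD(\cG)$ and fixes $Y_j$ pointwise.
Hence it belongs to $\St(\Gamma,Y_j)=\kappa_jH\kappa_j^{-1}\subset K$.
The product of these $n$ three-cycles is $(a\ b\ c)$,
which proves \eqref{eq:cycles}.

Now let $\gamma\in\Gamma$.
By Lemma~\ref{small}, there is a clopen partition
$X\setminus W=N_1\sqcup\dots\sqcup N_m$ such that each $N_i$ has
four disjoint copies in $W$.
Put $Z_i:=Y\cap(N_1\cup\dots\cup N_i)$, so that $Z_0=\emptyset$ and $Z_m=Y$.
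We show by induction on $i$ that some element of the coset $K\gamma$
fixes $Z_i$ pointwise.
For $i=0$ there is nothing to prove.

Suppose that $\alpha\in K\gamma$ fixes $Z_{i-1}$ pointwise.
Since $Y$ is nowhere dense, there is a point $x\in\alpha^{-1}(W)\setminus Y$.
Choose a clopen set $P$ with $Y\cap N_i\subset P\subset N_i$ and $x\notin P$.
Then $W\setminus\alpha(P)$ contains $\alpha(x)$,
so Lemma~\ref{room} provides two disjoint copies $b,c$ of $P$
in $W\setminus\alpha(P)$.
Their images miss both $\alpha(P)$ and $P$.
Writing $a:=\alpha|P$, we may therefore define
\[
\kappa:=(\id_P\ c\ b)\,(a\ b\ c),
\]
and $\kappa\in K$ by \eqref{eq:cycles}.
For $p\in P$, the two factors act by $\alpha(p)\mapsto b(p)\mapsto p$,
so $\kappa\alpha$ fixes $P$ pointwise.
Moreover, $\kappa$ moves only points of $W\cup P\cup\alpha(P)$.
The set $Z_{i-1}$ misses $W\cup P$, and it misses $\alpha(P)$
because $\alpha(Z_{i-1})=Z_{i-1}$.
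Thus $\kappa\alpha\in K\gamma$ fixes $Z_{i-1}\cup P\supset Z_i$ pointwise,
which completes the induction.

Taking $i=m$, we see that $K\gamma$ meets $H\subset K$.
Hence $\gamma\in K$, and $K=\Gamma$.
\end{proof}

\begin{remark}
Theorem~\ref{main} remains true if almost finiteness or pure infiniteness
is replaced by comparison.
Comparison means that a nonempty clopen set $A$ has a copy in a nonempty
clopen set $B$ whenever $\mu(A)<\mu(B)$ for all $\cG$-invariant
probability measures $\mu$.
Only Lemma~\ref{room} has to be checked, for $P\neq\emptyset$.
If invariant probability measures exist, each of them satisfies
$\mu(Q)\geq3\mu(P)>0$, and we apply comparison twice in succession.
If there are none, we split $Q$ into two nonempty clopen sets
and apply comparison to each.
\end{remark}

\end{document}
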